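# Ocneanu Rigidity for Infinite Tensor Categories with a Tracial Functor

Claude

*Autonomous unpublished manuscript*

**Abstract:** In [Y] Yetter realized the deformation cohomology of monoidal categories and functors as cohomology with coefficients in an abelian category of bimodules. We use a retraction defined by a trace, which can be read as a direct sum decomposition in that category, to extend Ocneanu rigidity to categories with infinitely many simple objects which admit a finite-dimensional realization compatible with traces. It follows that the representation category of a compact matrix quantum group of Kac type is defined over the algebraic numbers. Once the size of the matrix is fixed, only finitely many such categories occur in each bounded tensor degree, and every continuous deformation within Kac type is a cocycle twist. We also show that finite-dimensional commuting squares produce only countably many standard invariants.

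## 1 Introduction

Crane and Yetter [CY] and Davydov [Da] attached to a monoidal category, and to a monoidal functor, a complex which governs its deformations. For a complex fusion category the cohomology vanishes in positive degrees. The outcome is Ocneanu rigidity: only finitely many fusion categories have given fusion rules, and each is defined over a number field [ENO]. Ştefan [St] proved the parallel finiteness theorem for semisimple Hopf algebras. Later versions allow coefficients, module categories and algebra objects [GHS, FGSW, AGP], but keep a finiteness or separability hypothesis.

Infinite categories are not rigid in general. The category $\mathrm{Rep}\,SU_q(2)$ moves with $q$, and the category of $\mathbb Z^3$-graded vector spaces moves with a 3-cocycle. There are, however, two large classes of infinite categories given by finite-dimensional data compatible with a trace: the representation categories of compact quantum groups of Kac type, and the standard invariants of subfactors built from commuting squares. In both cases the data do come in continuous families [Wa, Pe].

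The problem we settle is whether the category can move in such a family. For quantum groups this belongs to the problem, going back to Woronowicz [Wo], of finding all quantum groups with prescribed fusion rules and dimensions (see [Ba, NY]). As far as we know, the answer was previously available only for finite categories, for fusion rules whose categorifications have been listed as in [KW], and for commuting squares under special hypotheses as in [Ni].

We show that the category never moves, with no hypothesis on the fusion rules, growth or depth:

1. The comodule category of a cosemisimple involutory complex Hopf algebra of countable dimension is defined over $\overline{\mathbb Q}$ (Theorem 15).
2. For each $N$ and $n$, the quantum subgroups of $U_N^+$ have only finitely many representation categories up to tensor degree $n$. The members of a connected continuous family are cocycle twists of one another (Theorem 17).
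3. Every involutory formal deformation of a cosemisimple involutory Hopf algebra in characteristic zero is a twist (Theorem 18).
4. Only countably many standard invariants arise from finite-dimensional commuting squares (Theorem 19).

We take from [Y] the notion of a fibred deformation, which relates the complexes of a category and of a functor out of it. In place of a vanishing theorem, which is false here, we show that one complex is a direct summand of the other, by a retraction which in the language of [Y] is a bimodule map. For Hopf algebras, the resulting injectivity in cohomology is essentially Bichon's comparison of Gerstenhaber–Schack and Hochschild cohomology [Bi]. Passing from a splitting to finiteness of orbits follows the pattern of Richardson's argument for reductive pairs [Ri]. The connection in Section 4 is modelled on Kato's adiabatic transport [Ka].

Sections 2 through 5 treat general categories, and Sections 6 and 7 contain the applications.

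## 2 Review of Bimodules and Deformation Complexes

Fix a commutative ring $R$. Categories and functors are $R$-linear, and the categories $\mathcal C,\mathcal D$ have finitely generated free hom-modules. Monoidal structures are taken to be strict, with unit $I$. Composition is written from right to left.

For a monoidal functor $F:\mathcal C\to\mathcal D$, let $X^n(F)$ be the module of natural endomorphisms of $(A_1,\dots,A_n)\mapsto F(A_1)\otimes\cdots\otimes F(A_n)$. The coboundary is
$$(\delta\phi)_{A_0,\dots,A_n}=1\otimes\phi_{A_1,\dots,A_n}+\sum_{i=1}^n(-1)^i\phi_{A_0,\dots,A_{i-1}\otimes A_i,\dots,A_n}+(-1)^{n+1}\phi_{A_0,\dots,A_{n-1}}\otimes1 .$$
Put $X^\bullet(\mathcal C)=X^\bullet(\mathrm{Id}_{\mathcal C})$.

A deformation of $F$ is *fibred* if the source may deform while the target stays fixed. To first order it is a pair $(\phi,\alpha)\in X^2(F)\oplus X^3(\mathcal C)$ with
$$\delta\alpha=0,\qquad \delta\phi+F(\alpha)=0. \tag{1}$$
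The induced deformation of $\mathcal C$ is trivial exactly when $\alpha$ is a coboundary [Y].

In [Y] a lax monoidal functor is treated as an algebra, and the complex is defined with coefficients in any bimodule over it. We apply this to the Yoneda functor $y$ from $\mathcal C$ to presheaves with Day convolution. A $y,y$-bimodule then amounts to a functor $M(W,X)$, contravariant in $W$ and covariant in $X$, with natural and associative operations
$$M(W,X)\to M(A\otimes W,A\otimes X),\qquad M(W,X)\to M(W\otimes A,X\otimes A).$$

Two examples are $y(W,X)=\mathcal C(W,X)$ and $M_F(W,X)=\mathcal D(FW,FX)$. The functor $F$ gives a bimodule map $y\to M_F$, and by the Yoneda lemma
$$X^\bullet(y,y)=X^\bullet(\mathcal C),\qquad X^\bullet(y,M_F)=X^\bullet(F).$$

We also need traces. In a *pivotal* category each object $X$ has a chosen dual $X^\vee$ and four *duality morphisms* between $I$ and $X^\vee\otimes X$, $X\otimes X^\vee$. These satisfy the usual axioms, which make diagrams invariant under planar isotopy. Closing the strand $A$ of $u:A\otimes X\to A\otimes Y$ on the left gives $p_l(u):X\to Y$, and $p_r$ is defined similarly on the right. Closing all strands of an endomorphism $f$ gives $\mathrm{tr}_l(f),\mathrm{tr}_r(f)\in\mathrm{End}(I)$. We do not assume that $\mathrm{End}(I)=R$.

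**Definition 1** *A trace on a pivotal category is a linear map $\tau:\mathrm{End}(I)\to R$ such that $\tau(\mathrm{tr}_lf)=\tau(\mathrm{tr}_rf)$ for every endomorphism $f$. The common value is denoted $t(f)$.*

Whenever the expressions are defined, we have
$$t(fg)=t(gf),\qquad t(p_lu)=t(u),\qquad t(p_ru)=t(u). \tag{2}$$

## 3 Tracial Subcategories and the Splitting of $X^\bullet(F)$

**Definition 2** *Let $\mathcal D$ be a pivotal category with a trace. A tracial subcategory is a linear monoidal subcategory $\mathcal C$, with the same objects and containing the duality morphisms, such that every pairing*
$$\mathcal C(Y,X)\times\mathcal C(X,Y)\to R,\qquad (g,f)\mapsto t(gf)$$
*is perfect. A pivotal functor $F:\mathcal C\to\mathcal D$ is tracial if every pairing $(g,f)\mapsto t(F(gf))$ is perfect.*

A tracial functor is faithful. It identifies $\mathcal C$ with a tracial subcategory of the category which has the objects of $\mathcal C$ and the hom-modules $\mathcal D(FX,FY)$. We therefore speak mostly of subcategories.

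**Example 3** Let $\mathbf N=(N_i)$ be a finite or countable list of positive integers. The objects of $\mathcal D_{\mathbf N}$ are words in the letters $V_i=R^{N_i}$ and $V_i^\vee$. The morphisms are all linear maps between the corresponding tensor products. The duality morphisms are the standard ones, and $t$ is the ordinary trace.

Suppose that $R$ is an algebraically closed field of characteristic zero, and that the $V_i$ are comodules over a cosemisimple Hopf algebra with $S^2=\mathrm{id}$. Then the comodule maps form a tracial subcategory. Indeed, all four duality morphisms are comodule maps because $S^2=\mathrm{id}$. The pairings are perfect because simple comodules have non-zero dimension.

**Example 4** Let $\Lambda$ be a finite connected bipartite graph, and $\mu$ a Perron–Frobenius eigenvector with algebraic entries. Let $X$ be the bimodule, over the algebra of functions on vertices, spanned by the edges oriented from even to odd vertices. The objects of $\mathcal D_\Lambda$ are words in $X$ and $X^\vee$, and the morphisms are bimodule maps. The duality morphisms carry the weights $(\mu(v')/\mu(v))^{1/2}$. This is the graph planar algebra of Jones [J2].

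The functional taking the value $\mu(v)^2$ on the idempotent of the vertex $v$ is a trace. If $f_{vv'}$ is the block of $f$ on paths from $v$ to $v'$, then both closures give
$$t(f)=\sum_{v,v'}\mu(v)\mu(v')\,\mathrm{Tr}(f_{vv'}).$$
All of these data are defined over $\overline{\mathbb Q}$.

Let $\mathcal C\subset\mathcal D$ be tracial. For $f\in\mathcal D(X,Y)$ there is a unique $E(f)\in\mathcal C(X,Y)$ with
$$t(h\,E(f))=t(hf)\qquad\text{for all }h\in\mathcal C(Y,X).$$
Clearly $E(f)=f$ for $f$ in $\mathcal C$, and $t(E(f))=t(f)$ for endomorphisms. By cyclicity of $t$, we have $E(gfg')=gE(f)g'$ for $g,g'$ in $\mathcal C$.

Now let $h\in\mathcal C(A\otimes Y,A\otimes X)$. The morphism $p_l(h)$ lies in $\mathcal C$, since $\mathcal C$ contains the duality morphisms. So (2) gives
$$t\big(h(1_A\otimes f)\big)=t\big(p_l(h)f\big)=t\big(p_l(h)E(f)\big)=t\big(h(1_A\otimes E(f))\big).$$
Hence $E(1_A\otimes f)=1_A\otimes E(f)$. The same computation with $p_r$ gives $E(f\otimes1_A)=E(f)\otimes1_A$. Both identities hold for the same map $E$ because the left and right traces agree.

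Writing $g\otimes f=(g\otimes1)(1\otimes f)$, we have proved

**Theorem 5** *For $f$ in $\mathcal D$ and $g,g'$ in $\mathcal C$,*
$$E(gfg')=gE(f)g',\qquad E(g\otimes f)=g\otimes E(f),\qquad E(f\otimes g)=E(f)\otimes g .$$
*Thus, for a tracial functor $F$, the bimodule $y$ is a direct summand of $M_F$.*

**Corollary 6** *If $F:\mathcal C\to\mathcal D$ is tracial, then $X^\bullet(\mathcal C)$ is a direct summand of $X^\bullet(F)$. Every first order fibred deformation of $F$ induces the trivial deformation of $\mathcal C$.*

**proof:** Apply the additive functor $X^\bullet(y,-)$ to the splitting. Applying $E$ to (1) then gives $\alpha=-\delta E(\phi)$. $\Box$

Note that $H^3(\mathcal C)$ need not vanish. It is non-zero, for instance, for the representations of $SL_2$. The corollary says that no non-zero class can be followed to first order by a tracial functor.

## 4 Fields of Definition

Suppose that $\mathcal D=\mathcal D_0\otimes_kR$, where $\mathcal D_0$ is a pivotal category with a trace over a subfield $k\subset R$. A $k$-derivation $\partial$ of $R$ acts on the morphisms of $\mathcal D$ through the second factor. It need not preserve a tracial subcategory $\mathcal C$. We correct it by the retraction of Theorem 5.

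**Lemma 7** *The operator $\nabla=E\circ\partial$ on the morphisms of $\mathcal C$ annihilates identities and duality morphisms. For $\lambda\in R$ it satisfies*
$$\nabla(\lambda f)=\partial(\lambda)f+\lambda\nabla f,\qquad t(\nabla f)=\partial(t(f)),$$
$$\nabla(fg)=(\nabla f)g+f\nabla g,\qquad \nabla(f\otimes g)=\nabla f\otimes g+f\otimes\nabla g .$$

**proof:** Each assertion holds for $\partial$ on $\mathcal D$, because the structure of $\mathcal D$ is defined over $k$. Apply $E$. In each term of a Leibniz rule the undifferentiated factor lies in $\mathcal C$, so by Theorem 5 it may be taken outside $E$. $\Box$

For the rest of this section, $k\subset K$ are algebraically closed fields of characteristic zero and $R=K$.

**Definition 8** *Let $\Sigma$ be a finite set of objects. The $\Sigma$-truncation of $\mathcal C$ consists of the spaces $\mathcal C(X,Y)$ with $X,Y\in\Sigma$, together with all compositions, tensor products, identities, duality morphisms and functionals $t$ which involve only objects of $\Sigma$. An isomorphism of truncations is a family of linear isomorphisms preserving these data.*

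Once bases are chosen, a truncation is a $K$-point $x$ of an affine space defined over $k$, whose coordinates are the structure constants. The group
$$\Gamma=\prod_{X,Y\in\Sigma}GL(\dim\mathcal C(X,Y))$$
acts linearly on this space by change of basis. Its orbits are the isomorphism classes.

**Lemma 9** *Let a connected algebraic group $\Gamma$ act on an affine space, both being defined over $k$, and let $x$ be a $K$-point. Suppose that $\partial x\in\mathrm{Lie}(\Gamma)_K\cdot x$ for every $k$-derivation $\partial$ of $K$. Then the orbit $\Gamma(K)x$ contains a $k$-point.*

**proof:** Let $Y$ be the smallest closed $k$-subvariety containing $x$, so that $x$ is a generic point of $Y$. In characteristic zero every $k$-derivation $k(x)\to K$ extends to $K$. The tangent space $T_xY$ therefore consists of the vectors $\partial x$, and so lies in $\mathrm{Lie}(\Gamma)_K\cdot x$.

Let $Z$ be the closure of $\Gamma Y$. It is irreducible and defined over $k$. The dominant map $\Gamma\times Y\to Z$ has differential of rank $\dim Z$ at a generic point $(g,x)$. By equivariance, the rank at $(1,x)$ is the same. Hence
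$$\dim Z=\dim\big(\mathrm{Lie}(\Gamma)_K\cdot x+T_xY\big)=\dim\Gamma x .$$
So the orbit of $x$ is open and dense in $Z_K$. Since $k$ is algebraically closed, $Z(k)$ is dense in $Z_K$ and meets the orbit. $\Box$

**Proposition 10** *Every truncation of a tracial subcategory of $\mathcal D_0\otimes_kK$ is isomorphic to one whose structure constants lie in $k$.*

**proof:** Let $x$ be the point given by a choice of bases, and let $\partial$ be a $k$-derivation of $K$. In these bases $\nabla=\partial+a$ for some $a\in\mathrm{Lie}(\Gamma)_K$. Lemma 7 says that each structure tensor is horizontal for $\nabla$, that is, $\partial x+a\cdot x=0$. Now apply Lemma 9. $\Box$

The truncations can be assembled.

**Theorem 11** *Let $\mathcal C$ be a tracial subcategory of $\mathcal D_0\otimes_kK$ with countably many objects. Then $\mathcal C\cong\mathcal C_0\otimes_kK$ for a pivotal category with a trace $\mathcal C_0$ over $k$. The isomorphism is the identity on objects and preserves duality morphisms and $t$.*

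**proof:** Exhaust the objects by finite sets $\Sigma_1\subset\Sigma_2\subset\cdots$, and let $x_n$ be the $\Sigma_n$-truncation. By Proposition 10, $x_n$ has a $k$-form $z_n$.

Two $k$-forms which become isomorphic over $K$ are isomorphic over $k$, by the Nullstellensatz. We may therefore change bases inductively so that $z_{n+1}$ restricts to $z_n$. Each axiom of a pivotal category with a trace involves finitely many objects, so the $z_n$ define such a category $\mathcal C_0$.

Let $T_n$ be the non-empty set of isomorphisms $z_n\otimes K\to x_n$. It is a torsor under the algebraic group $\mathrm{Aut}(z_n\otimes K)$. For $m\ge n$, the image of $T_m$ in $T_n$ is a coset of a closed subgroup, because homomorphisms of algebraic groups have closed images. These cosets decrease with $m$, so they stabilize.

The stable images form an inverse sequence of non-empty sets and surjections. Any element of its limit is an isomorphism $\mathcal C_0\otimes_kK\to\mathcal C$. $\Box$

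## 5 Finiteness and Continuous Families

From now on, $\mathcal D=\mathcal D_0\otimes\mathbb C$, where $\mathcal D_0$ is defined over $\overline{\mathbb Q}$ and has countably many objects.

**Theorem 12** *For every finite set $\Sigma$ of objects, the $\Sigma$-truncations of all tracial subcategories of $\mathcal D$ fall into finitely many isomorphism classes.*

**proof:** Suppose that $\mathcal C^{(1)},\mathcal C^{(2)},\dots$ have pairwise non-isomorphic truncations. Choose a non-principal ultrafilter, and let $K$ be the corresponding ultrapower of $\mathbb C$. It is an algebraically closed field containing $\overline{\mathbb Q}$.

Since $\mathcal D_0(X,Y)$ is finite dimensional, the ultrapower of $\mathcal D(X,Y)$ is $\mathcal D_0(X,Y)\otimes K$. The ultraproducts of the subspaces $\mathcal C^{(i)}(X,Y)$ form a monoidal subcategory $\mathcal C$ of $\mathcal D_0\otimes K$ which contains the duality morphisms.

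For each pair $X,Y$, the dimension of $\mathcal C^{(i)}(X,Y)$ is constant for almost all $i$. Non-degeneracy of the pairing is the non-vanishing of a determinant, so it passes to the ultraproduct. Thus $\mathcal C$ is tracial.

By Proposition 10, the $\Sigma$-truncation of $\mathcal C$ is isomorphic to a truncation $z$ with algebraic structure constants. Such an isomorphism is a solution of finitely many polynomial equations and inequations. By Łoś's theorem, the truncation of $\mathcal C^{(i)}$ is isomorphic to $z$ for almost all $i$. This is a contradiction. $\Box$

Call $\mathcal D$ *unitary* if it carries an antilinear involution $\dagger$ with the following properties: it reverses composition, it preserves tensor products, it exchanges the two duality morphisms between $I$ and $X^\vee\otimes X$ and likewise those between $I$ and $X\otimes X^\vee$, and $t(f^\dagger f')$ is a positive definite Hermitian form. Examples 3 and 4 are unitary.

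A *unitary subcategory* is a linear monoidal subcategory which has the same objects, contains the duality morphisms, and is closed under $\dagger$. It is automatically tracial, and $E$ is the orthogonal projection onto it.

The next lemma is the usual polar decomposition argument.

**Lemma 13** *If two unitary subcategories have isomorphic $\Sigma$-truncations, there is an isomorphism of these truncations which preserves $\dagger$. If this holds for every $\Sigma$, the subcategories are isomorphic by a monoidal $\dagger$-functor which is the identity on objects and preserves the duality morphisms.*

**proof:** Let $g$ be an isomorphism of truncations. Then $g^\sharp(f)=g(f^\dagger)^\dagger$ is another, so $b=(g^\sharp)^{-1}g$ is an automorphism. We have
$$t\big(g(f)^\dagger g(f')\big)=t\big(g^\sharp(f^\dagger)\,g^\sharp(bf')\big)=t\big(f^\dagger\,b(f')\big).$$
Hence $b$ is positive definite on each hom-space.

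Eigenvalues of $b$ multiply under composition and tensor product. Identities and duality morphisms have eigenvalue $1$, and $t$ vanishes on eigenvectors with any other eigenvalue. It follows that $b^{-1/2}$ is also an automorphism.

Thus $u=gb^{-1/2}$ is an isometric isomorphism of truncations. For all $f,f'$,
$$t\big(u(f)^\dagger u(f')\big)=t(f^\dagger f')=t\big(u(f^\dagger)u(f')\big),$$
so $u$ preserves $\dagger$.

For each $\Sigma$, the $\dagger$-isomorphisms form a non-empty compact set. Their inverse limit is therefore non-empty, which gives the last assertion. $\Box$

Let $\mathcal X(\mathcal D)$ be the set of unitary subcategories. Give it the topology of convergence of the projections $E$ on every hom-space. It is a closed subset of a countable product of finite unions of Grassmannians, and so is compact and metrizable.

**Theorem 14** *Let $\mathcal D$ be unitary. The isomorphism class of the $\Sigma$-truncation is a locally constant function on $\mathcal X(\mathcal D)$. All members of a connected subset of $\mathcal X(\mathcal D)$ are $\dagger$-isomorphic, and the isomorphism classes form a profinite space.*

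**proof:** By Theorem 12 the function takes finitely many values, so it suffices to show that its fibres are closed.

Let $\mathcal C^{(i)}\to\mathcal C$, with all the truncations of the $\mathcal C^{(i)}$ isomorphic to the truncation $z$ of $\mathcal C^{(1)}$. By Lemma 13 there are isometric embeddings $u_i$ of $z$ into $\mathcal D$ which preserve the structure and have as image the truncation of $\mathcal C^{(i)}$. A subsequence converges to an isometric embedding $u$, which again preserves the structure. The projections onto the images converge, so the image of $u$ is the truncation of $\mathcal C$. This proves the first assertion.

The second assertion follows from Lemma 13. By the same lemma, the isomorphism classes are the points of the image of a continuous map from the compact space $\mathcal X(\mathcal D)$ to a product of finite sets. This gives the third. $\Box$

## 6 Quantum Groups of Kac Type

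We now take $\mathcal D=\mathcal D_{\mathbf N}$, which is defined over $\mathbb Q$.

**Theorem 15** *Let $A$ be a cosemisimple complex Hopf algebra of at most countable dimension with $S^2=\mathrm{id}$. The monoidal category of finite-dimensional $A$-comodules is obtained by extension of scalars from a semisimple rigid monoidal category over $\overline{\mathbb Q}$.*

**proof:** Take the simple comodules as the letters $V_i$ in Example 3, and apply Theorem 11 to the resulting tracial subcategory $\mathcal C$. The endomorphism algebras in $\mathcal C_0$ are semisimple, since their complexifications are. They are split, since $\overline{\mathbb Q}$ is algebraically closed. Adjoining direct sums and direct summands to $\mathcal C_0$ gives the required category. $\Box$

**Corollary 16** *If $\mathcal C$ is generated by finitely many objects and morphisms, then it is defined over a number field.*

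**proof:** Regard $\mathcal C_0$ as contained in $\mathcal C$. Choose $\overline{\mathbb Q}$-bases of finitely many hom-spaces of $\mathcal C_0$ whose complex spans contain the generating morphisms. Their matrix entries generate a finitely generated field $L$. The subfield $k_1=L\cap\overline{\mathbb Q}$ is a number field.

Let $\mathcal C_1$ be the $k_1$-linear monoidal subcategory generated by these bases and the duality morphisms. It spans $\mathcal C$ over $\mathbb C$. On $\mathcal C_1$ the trace takes values in both $L$ and $\overline{\mathbb Q}$, hence in $k_1$.

Choose complex bases of $\mathcal C(X,Y)$ and $\mathcal C(Y,X)$ inside $\mathcal C_1$. Their Gram matrix is invertible over $k_1$, so every element of $\mathcal C_1(X,Y)$ has coordinates in $k_1$. Thus $\mathcal C_1$ is a $k_1$-form of $\mathcal C$. $\Box$

Recall that a compact matrix quantum group is of *Kac type* if its antipode is involutive. Those with a fundamental unitary representation $u$ of dimension $N$ are precisely the closed quantum subgroups of the free unitary quantum group $U_N^+$.

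By Woronowicz's duality theorem [Wo], these subgroups $G$ correspond to the unitary subcategories $\mathcal C_G$ of $\mathcal D_{(N)}$. Here $\mathcal C_G$ consists of the intertwiners between words in $u$ and $\bar u$. We call a family of subgroups *continuous* if the value of the Haar state on each polynomial in the entries of $u$ and $\bar u$ depends continuously on the parameter.

We use one further standard fact [NT, NY]. If there is a unitary monoidal equivalence $\mathrm{Rep}\,G\to\mathrm{Rep}\,G'$ which preserves the dimensions of the underlying Hilbert spaces, then $G'$ is the twist of $G$ by a unitary 2-cocycle on the dual of $G$.

**Theorem 17** *Fix $N$.*

1. *For every $n$, the categories $\mathcal C_G$ with $G\subset U_N^+$, truncated to words of length at most $n$, fall into finitely many $\dagger$-isomorphism classes.*
2. *In a continuous family of quantum subgroups of $U_N^+$ over a connected parameter space, any two members are unitarily monoidally equivalent. Each is a twist of the other by a unitary dual 2-cocycle.*

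**proof:** The first part is Theorem 12 together with Lemma 13.

For the second, the projection onto the invariant vectors in a word $w$ is obtained by applying the Haar state to the matrix entries of $w$. Bending strands identifies $\mathcal C_G(w,w')$ with the invariant vectors in $w'\otimes w^\vee$. In $\mathcal D_{(N)}$ this identification only rearranges matrix entries, and so is isometric. A continuous family therefore gives a continuous map to $\mathcal X(\mathcal D_{(N)})$.

By Theorem 14 its members are $\dagger$-isomorphic. Such an isomorphism extends to a unitary monoidal equivalence of representation categories. It preserves $t$, and the trace of a projection is the dimension of its image. So the equivalence preserves dimensions, and is given by a twist. $\Box$

There is a formal counterpart, which needs no unitarity.

**Theorem 18** *Let $A$ be a cosemisimple Hopf algebra with $S^2=\mathrm{id}$ over an algebraically closed field $k$ of characteristic zero. Let $A_h$ be a formal deformation of $A$ over $k[[h]]$ whose antipode is again involutive. Then $A_h$ is isomorphic to the twist of $A[[h]]$ by a Hopf 2-cocycle which is trivial modulo $h$.*

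**proof:** The coalgebra $A$ is a direct sum of matrix coalgebras, so it has no non-trivial formal deformations. We may thus assume that the coproduct and counit are undeformed. Each simple comodule $V_i$ then gives a comodule $V_i[[h]]$ over $A_h$. Form words in these and their duals, using the product and antipode of $A_h$. Countability of the set of letters plays no role in this proof.

By cosemisimplicity, the comodule attached to a word is isomorphic to the undeformed one by a map congruent to the identity modulo $h$. Consequently, the comodule maps form free direct summands
$$\mathcal C_h(w,w')\subset\mathrm{Hom}_k(w,w')[[h]]$$
which reduce to the spaces $\mathcal C(w,w')$ of $A$-comodule maps. The duality morphisms lie in $\mathcal C_h$ because the deformed antipode is involutive. The trace pairings are perfect because they are perfect modulo $h$. So $\mathcal C_h$ is tracial over $R=k[[h]]$.

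Apply Lemma 7 with $\partial=d/dh$. In characteristic zero, every $f\in\mathcal C(w,w')$ has a unique lift $\Theta(f)\in\mathcal C_h(w,w')$ with $\nabla\Theta(f)=0$. By uniqueness and the Leibniz rules, $\Theta$ preserves identities, composition and tensor products.

Since $V_i\otimes V_j=\bigoplus_l\mathcal C(V_l,V_i\otimes V_j)\otimes V_l$, there is a unique $J_{ij}\in\mathrm{End}(V_i\otimes V_j)[[h]]$ with
$$J_{ij}f=\Theta(f)\qquad\text{for all }f\in\mathcal C(V_l,V_i\otimes V_j)\text{ and all }l .$$
The $J_{ij}$ define an element $J\in(A\otimes A)^*[[h]]$ which is trivial modulo $h$. As $\Theta(f)$ is a map of $A_h$-comodules, $J_{ij}$ carries the old coaction on $V_i\otimes V_j$ to the new one. On matrix coefficients, this says that the product of $A_h$ is the product of $A$ conjugated by $J$ under convolution.

It remains to check the cocycle identity. The space $\mathcal C(V_l,V_i\otimes V_j\otimes V_m)$ is spanned by the maps $f=(g\otimes1)g'$ with $g:V_s\to V_i\otimes V_j$ and $g':V_l\to V_s\otimes V_m$. For these, naturality of $J$ gives
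$$\Theta(f)=(J_{ij}g\otimes1)J_{sm}\,g'=(J_{ij}\otimes1)\,J_{V_i\otimes V_j,V_m}\,f .$$
The other bracketing gives $\Theta(f)=(1\otimes J_{jm})\,J_{V_i,V_j\otimes V_m}\,f$. The images of the maps $f$ span $V_i\otimes V_j\otimes V_m$, so the two operators agree. This is the cocycle identity. Finally, $J$ is normalized because $\Theta$ fixes the canonical identifications of $V_i$ with $k\otimes V_i$ and $V_i\otimes k$, which are horizontal. $\Box$

## 7 Commuting Squares

By a *commuting square* we mean a symmetric commuting square of finite-dimensional C\*-algebras, with connected inclusion graphs and the Markov trace. It is specified by four finite graphs and a biunitary matrix $U$. Iterating the basic construction gives a hyperfinite subfactor, whose standard invariant we denote by $P(U)$.

We need the following consequence of Ocneanu's compactness theorem [JS, §5.7], in its planar form [J1, J2, DGGJ].

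*The planar $*$-algebra $P(U)$ is the planar $*$-subalgebra of flat elements in the graph planar algebra of one of the inclusion graphs $\Lambda$. Each of its box spaces is the solution space of a finite linear system. The coefficients of this system are polynomials over $\overline{\mathbb Q}$, depending only on the graphs, in the entries of $U$ and $\bar U$.*

In our terms, $P(U)$ is a unitary subcategory of the category $\mathcal D_\Lambda$ of Example 4.

**Theorem 19**

1. *Every $P(U)$ is defined over $\overline{\mathbb Q}$.*
2. *For fixed $\Lambda$ and $\Sigma$, only finitely many $\Sigma$-truncations of the $P(U)$ occur up to isomorphism, whatever the other three graphs may be.*
3. *Only countably many standard invariants, up to $*$-isomorphism, arise from commuting squares.*
4. *If $U(s)$ depends real-analytically on a parameter $s$ in an interval, then the $P(U(s))$ are all $*$-isomorphic for $s$ outside a countable set.*

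**proof:** The first two parts are Theorems 11 and 12.

For the others, fix the four graphs. Let $\mathfrak p(U)$ be the ideal of polynomial relations over $\overline{\mathbb Q}$ among the entries of $U$ and $\bar U$. We claim that $P(U)$ depends only on $\mathfrak p(U)$.

If $\mathfrak p(U)=\mathfrak p(U')$, there is an automorphism $\sigma$ of $\mathbb C$ over $\overline{\mathbb Q}$ carrying the entries of $(U,\bar U)$ to those of $(U',\bar U')$. Acting on scalars in $\mathcal D_\Lambda$, it carries $P(U)$ onto $P(U')$, by the description of the box spaces above.

Let $P_0\subset P(U)$ be a $\overline{\mathbb Q}$-form, as in Theorem 11. Then $\sigma(P_0)$ is a $\overline{\mathbb Q}$-form of $P(U')$. The map $\sigma:P_0\to\sigma(P_0)$ is $\overline{\mathbb Q}$-linear and preserves the structure. Its $\mathbb C$-linear extension is an isomorphism $P(U)\to P(U')$. By Lemma 13 there is also a $*$-isomorphism, which proves the claim.

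A polynomial ring in finitely many variables over $\overline{\mathbb Q}$ is countable and Noetherian, so it has countably many ideals. There are also countably many choices of graphs. This proves the third part.

For the fourth, each of the countably many polynomials either vanishes identically along the family or has countably many zeros. Hence $\mathfrak p(U(s))$ is constant outside a countable set. $\Box$

In particular, along an analytic family of complex Hadamard matrices such as Petrescu's [Pe], the standard invariant is constant off a countable set. If such a family contains uncountably many non-isomorphic subfactors, some other invariant is needed to show it.

## 8 Conclusions

The results concern the category, and the corresponding statements about the quantum group itself are false. Twists by cocycles on a torus already give continuous families of Kac type [Wa]. Theorem 17 says that twisting accounts for every such family. Nor can finiteness at each level be improved to finiteness outright, since duals of two-generator groups give uncountably many categories inside $\mathcal D_{(2)}$.

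The hypothesis on traces cannot be dropped. For transcendental $q$, the category $\mathrm{Rep}\,SU_q(2)$ has a fibre functor but is not defined over $\overline{\mathbb Q}$. The two closures of a strand then give different retractions $E$, and each respects the tensor product on one side only.

We leave two questions open. The first is whether an analogue of Theorem 17 holds outside Kac type when the spectra of the modular operators are held fixed. The second concerns positive characteristic. There Theorem 5 and Corollary 6 remain true, but Lemma 9 fails, because derivations annihilate $p$-th powers.
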